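\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\sect}[1]{\vskip 0.5cm\begin{center}{\large #1}\end{center}}
\title{Levinson's Theorem for Non-local Interactions in Two Dimensions without Symmetry or Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Levinson theorem is established for the two-dimensional Schr\"odinger equation with any non-local interaction $W$ such that $\jx^{s}W\jx^{s}$ is form compact for some $s>1$. No symmetry, separability, cutoff or condition at zero energy is assumed. The logarithmic integral of the total phase shift is expressed, up to a bounded remainder, through the number of bound states and a Gram determinant of the zero-energy solutions. A necessary and sufficient condition is found for the averaged phase shift to have a limit at zero momentum. A solution with a regular tail $r^{-\alpha}$, $0<\alpha<1$, contributes $\alpha\pi$. The usual integer formula is proved when $\jx^{2}W\jx^{b}$ is form bounded for some $b>0$, and the exponent $2$ is shown to be optimal. Positive-energy bound states and redundant states are also treated.
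\end{abstract}

\sect{1. Introduction}

The Levinson theorem [1] counts the bound states of a potential by its phase shift at zero momentum. Three lines of work on it are relevant here. The first uses Jost functions and Fredholm determinants. In three dimensions it was carried over to non-local interactions by Martin [2], Dreyfus [3] and Newton [4]. The second uses the Sturm-Liouville theorem. In this way Dong, Hou and Ma [5] obtained the theorem in two dimensions for non-local interactions which are cylindrically symmetric and vanish outside a disc. The third uses low-energy expansions of the resolvent and needs no symmetry. It gave the two-dimensional theorem for local potentials, first with exponential decay [6] and then, on the basis of [7], with decay faster than $r^{-11}$ [8]. Such expansions are also known for general compactly supported perturbations [9]. In the theorems of [5,6,8] each zero-energy solution contributes $0$ or $\pi$. Fractional contributions are known for inverse-square potentials [10], and for separable potentials with analytic form factors in one dimension when the dispersion is not quadratic [11].

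There are two reasons to return to the non-local problem. First, to our knowledge the two-dimensional theorem has not been proved for non-local interactions without symmetry and without cutoff. Second, the integer formula is false for such interactions in general. They may have any finite number of zero-energy solutions which decay slowly and irregularly, so that the resolvent has no expansion of the usual kind and the phase shift may have no limit. We find the form of the theorem which holds in all cases (Theorem 1). We then obtain the limit of the phase shift for regular tails, and the optimal decay exponent for the integer formula (Theorem 2). As in [7], the singularity at zero energy is moved into a finite matrix. The new step is to estimate this matrix by the zero-energy solutions themselves, without expanding it.

In Sec. 2 we define the phase shift and study this matrix. The Levinson theorem and its sharpness are proved in Sec. 3. Sections 4 and 5 deal with positive-energy bound states and redundant states.

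\sect{2. The Threshold Matrix}

We use units in which the Schr\"odinger equation in the plane reads
$$H\psi=(H_0+W)\psi=E\psi,\qquad H_0=-\Delta. \eqno(1)$$
Let $\jx=(1+|x|^2)^{1/2}$, let $\cH^m$ be the Sobolev spaces, and put $\cH^{m,t}=\jx^{-t}\cH^m$. The interaction $W$ is Hermitian, $H$ is the form sum, and we always assume

\medskip\noindent
(A) {\it For some $s\in(1,2)$, $\jx^sW\jx^s$ is compact from $\cH^1$ to $\cH^{-1}$.}

\medskip\noindent
For the integer formula we shall add

\medskip\noindent
(B) {\it For some $b\in(0,1)$, $\jx^2W\jx^b$ is bounded from $\cH^1$ to $\cH^{-1}$.}

\medskip\noindent
Both conditions hold for sums of the following interactions: local potentials with $\jx^{2+\epsilon}V\in L^q+L^\infty$, $q>1$; Hermitian kernels with $\jx^2\langle y\rangle^bU(x,y)\in L^2$; and bounded self-adjoint operators acting inside a disc. This covers the interactions of [5] when their non-local part is bounded and $V=O(r^{\epsilon-2})$ at the origin. (The condition $r^2V\to0$ stated there does not by itself make $H$ bounded below.) One cannot take $s=1$ in (A), since the tail $-(r\log r)^{-2}$ binds infinitely many states.

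Put $Y=\cH^{1,-s}$ and $Y^*=\cH^{-1,s}$, so that $W:Y\to Y^*$ is compact and $1\in Y$. We fix $0<\theta<s-1$ and write $L=\log(1/k)$. The Fourier transform is unitary. For $f\in Y^*$, $\hat f$ is locally in $\cH^s\subset C^{s-1}$, and $\langle1,f\rangle=2\pi\hat f(0)$. The variable $z\neq0$ runs over the plane cut along $[0,\infty)$, both edges included.

\medskip\noindent{\it The free resolvent.}
We need three facts about $R_0(z)=(H_0-z)^{-1}$, valid for $t>1/2$ [12,13].

(i) $R_0(z):\cH^{-1,t}\to\cH^{1,-t}$ is norm continuous in $z$.

(ii) If $f\in\cH^{-1,t}$ and $\hat f=0$ on $|p|=k$, then $R_0(k^2\pm i0)f\in\cH^{1,t-1}$.

(iii) The norm of $\jx^{-t}R_0(k^2\pm i0)\jx^{-t}$ on $L^2$ is $O(1/k)$ as $k\to\infty$.

\noindent
Statements (i) and (ii) follow from their usual weighted $L^2$ forms by the identity
$$R_0(z)=R_0(-1)+(1+z)R_0(-1)^2+(1+z)^2R_0(-1)R_0(z)R_0(-1).$$
The kernel of $R_0(z)$ is $K_0(\sqrt{-z}\,|x-y|)/2\pi$, and $K_0(v)+\log(v/2)+\gamma_E=O(|v|^\theta)$ for ${\rm Re}\,v\ge0$, where $\gamma_E$ is Euler's constant. A Hilbert-Schmidt estimate and the same identity give, as operators from $Y^*$ to $Y$,
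$$R_0(z)=-\frac{\log(-z)}{4\pi}|1\rangle\langle1|+G_0+O(|z|^{\theta/2}),\qquad z\to0. \eqno(2)$$
Here $G_0$ is Hermitian, with kernel $-[\log(|x-y|/2)+\gamma_E]/2\pi$.

Let $\Gamma(k)f(\omega)=2^{-1/2}\hat f(k\omega)$, $|\omega|=1$. Plane waves belong to $Y$, and $\|e^{ik\omega\cdot x}-1\|_Y=O(k^\theta)$. Thus $\Gamma(k):Y^*\to L^2(S^1)$ is continuous in the Hilbert-Schmidt norm, and
$$\begin{array}{c}
R_0(k^2+i0)-R_0(k^2-i0)=2\pi i\,\Gamma(k)^*\Gamma(k),\\[1mm]
\|\Gamma(k)-\Gamma(0)\|_{HS}=O(k^\theta),\qquad \Gamma(0)^*\Gamma(0)=|1\rangle\langle1|/4\pi .
\end{array}\eqno(3)$$

The operator $1+R_0(z)W$ is invertible on $Y$ unless $z$ is an eigenvalue of $H$. Off the cut this is the Fredholm alternative. On the cut, a solution of $u=-R_0(z)Wu$ has $\Gamma Wu=0$, because $\langle Wu,u\rangle$ is real. Hence $u\in\cH^1$ by (ii). Conversely, for an eigenfunction $u$ the continuous function $\widehat{Wu}=(z-p^2)\hat u$ must vanish on $p^2=z$, and so $u=-R_0(z)Wu$.

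\medskip\noindent{\it The phase shift.}
On the open set of pairs $(W,k)$ for which $k^2$ is not an eigenvalue, the scattering matrix is
$$S(k)=1-2\pi i\,\Gamma(k)T(k^2+i0)\Gamma(k)^*,\qquad T(z)=W(1+R_0(z)W)^{-1}.$$
It is continuous in $(W,k)$ in trace norm. For $W$ of finite rank let $D(z)=\det(1+R_0(z)W)$, with $\arg D\to0$ as ${\rm Im}\,z\to+\infty$. The total phase shift is
$$\eta(k)=-\arg D(k^2+i0),\qquad \det S(k)=e^{2i\eta(k)}, \eqno(4)$$
where the second relation follows from (3). In a small convex neighbourhood of any pair in our open set, choose a continuous branch of $(2i)^{-1}\log\det S$. At finite-rank points it differs from $\eta$ by a multiple of $\pi$. This multiple is constant along segments joining such points, and hence is the same for all of them. Finite-rank interactions are dense, so $\eta$ extends uniquely to a continuous function of $(W,k)$. This is our definition of $\eta$. If $k^2$ is not an eigenvalue of $H_0+\lambda W$ for $0\le\lambda\le1$, it is the branch which starts from zero at $\lambda=0$, as in [5].

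Let $F=(f_1,\dots,f_n)$ be a row of linearly independent functions in $C_c^\infty$. We mark by a prime the quantities belonging to $W'=W+FF^*$, and set
$$M(z)=I-F^*R'(z)F,\qquad R'(z)=(1+R_0W')^{-1}R_0=(H'-z)^{-1}. \eqno(5)$$
Then $1+R_0W=(1+R_0W')(1-R'FF^*)$. In the upper half-plane ${\rm Im}\,M\le0$, a property which takes the place of the Sturm-Liouville monotonicity. Therefore $\arg\det M$ is the sum of the arguments of the eigenvalues of $M$, each taken in $[-\pi,0]$. For finite rank $D=D'\det M$, and by continuity we have in general
$$\eta(k)=\eta'(k)+\pi\beta(k),\qquad \beta(k)=-\pi^{-1}\arg\det M(k^2+i0)\in[0,n], \eqno(6)$$
if $k^2$ is an eigenvalue of neither operator. Krein's theorem [14,15], applied to the finite-rank difference $H-H'$, states that
$$\log\det M(z)=\int\frac{\xi(\lambda)\,d\lambda}{\lambda-z},\qquad \xi\in L^1,\qquad \pi\xi(\lambda)=\arg\det M(\lambda+i0)\ \ {\rm a.e.} \eqno(7)$$
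For $\lambda<0$, $\xi(\lambda)$ is the number of eigenvalues of $H'$ below $\lambda$ minus that of $H$.

\medskip\noindent{\it Solutions of zero energy.}
We call $v$ {\it decaying} if $v\in\cH^{1,-t}$ for some $t<1$. This admits every tail $r^{-\alpha}$ with $\alpha>0$ and excludes the constants.

Suppose $v$ is decaying and $h=-\Delta v\in Y^*$. Testing against $\chi(x/\rho)$, where $\chi\in C_c^\infty$ equals one near the origin, gives $\langle1,h\rangle=\lim O(\rho^{t-1})=0$. Conversely, let $h\in\cH^{-1,a}$ with $s\le a<2$ and $\hat h(0)=0$. By (2), $G_0h$ has the Fourier transform $\hat h/p^2$, which is $O(|p|^{a-3})$ at the origin. Its high-frequency part lies in $\cH^1$. For the low-frequency part, the Hausdorff-Young and H\"older inequalities apply, and we get
$$G_0h\in\cH^{1,-t}\qquad\hbox{for all }t>2-a. \eqno(8)$$
A decaying harmonic function vanishes. Thus, for $h\in Y^*$, the equation $-\Delta v=h$ has a decaying solution exactly when $\hat h(0)=0$, and that solution is $G_0h$.

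Let $Z$ be the space of decaying solutions of $H\psi=0$, which we call {\it threshold states}. It lies in the kernel of $1+G_0W$, so $n=\dim Z$ is finite. We put $\sigma=1$ if $Hu=0$ has a solution with $u-1$ decaying (the $S$-wave half bound state), and $\sigma=0$ otherwise.

Choose a basis $\Psi=(\psi_1,\dots,\psi_n)$ of $Z$, and choose $F$ with $F^*\Psi=I$. With this choice we call $M(z)$ the threshold matrix. Let $\psi\in Z$, and let $u$ be a constant plus a decaying function, with $\Delta u\in Y^*$. The symmetry of $G_0$ and $\langle1,H_0\psi\rangle=0$ give $\langle\psi,H_0u\rangle=\langle H_0\psi,u\rangle$, so $\langle\psi,Hu\rangle=0$. Consequently $H'u=0$ implies $F^*u=0$ and $Hu=0$. It follows that $H'$ has no threshold state and that $\sigma'\le\sigma$. In fact $\sigma'=\sigma$, because a solution of $Hu=0$ yields the solution $u-\Psi F^*u$ for $H'$.

Let $G_c=G_0+c|1\rangle\langle1|$ with real $c$. A non-zero solution of $u=-G_cW'u$ has $\langle1,W'u\rangle\ne0$, since otherwise it would be a threshold state of $H'$. For two such solutions, belonging to $c_1$ and $c_2$, the symmetry of $W'$ gives $(c_1-c_2)\langle W'u_1,1\rangle\langle1,W'u_2\rangle=0$. So at most one value of $c$ is exceptional, and we fix $c$ with $1+G_cW'$ invertible. Define
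$$g(z)=-\frac{\log(-z)}{4\pi}-c,\qquad R_1=R_0-g|1\rangle\langle1|=G_c+O(|z|^{\theta/2}),$$
$$T_1=W'(1+R_1W')^{-1},\qquad a(z)=\langle1,T_11\rangle=a_0+O(|z|^{\theta/2}),\qquad J=1+ga .$$
The number $a_0$ is real and equals $\langle1,W'u\rangle$, where $u=1-G_cW'u$. By the criterion for decaying solutions, $a_0=0$ exactly when $\sigma=1$. In either case $|J(z)|\ge1/2$ for $|z|\le k_0^2$, if $k_0$ is small. From $1+R_0W'=(1+g|1\rangle\langle1|T_1)(1+R_1W')$ we see that $H'$ has no non-zero eigenvalue in $[-k_0^2,k_0^2]$, and that
$$T'=T_1-\frac gJ\,T_1|1\rangle\langle1|T_1 .$$
Hence, for $|z|=k^2$,
$$\|T'\|=O(L),\qquad \|T'1\|=O(1),\qquad \langle1,T'1\rangle=\frac aJ=(1-\sigma)\frac{2\pi}L+O(L^{-2}). \eqno(9)$$
In particular $H'$, and therefore $H$, has finitely many negative eigenvalues. We denote their numbers by $N_-'$ and $N_-$.

To find $\eta'$, take finite-rank $W_l\to W'$. Then $D_l=\Delta_lJ_l$, where $\Delta_l=\det(1+R_1W_l)$. For fixed $k<k_0$ and large $l$, $\arg D_l(-k^2+i0)=-\pi N_-'$. We follow the upper half circle from $-k^2$ to $k^2+i0$, on which $J_l\to J$ uniformly. The function $\Delta_l$ is continuous and free of zeros in the closed upper half disc, and it is real for $z\le0$. So its argument changes along the half circle by the same amount as along $[0,k^2]$. At $z=\kappa^2+i0$, (3) gives
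$$\overline{\Delta_l}/\Delta_l=\det\left[1-2\pi i\{\Gamma(\kappa)^*\Gamma(\kappa)-\Gamma(0)^*\Gamma(0)\}T_{1,l}\right]=1+O(\kappa^\theta),$$
uniformly in $l$. This change is therefore $O(k^\theta)$. The argument of $J$ changes by $O(Lk^\theta)$ if $a_0=0$. If $a_0\ne0$ it changes by $\pi/2L+O(L^{-2})$, since $g(k^2+i0)=L/2\pi-c+i/4$. Thus
$$\eta'(k)=\pi N_-'-(1-\sigma)\frac{\pi}{2L}+O(L^{-2}). \eqno(10)$$

\medskip\noindent{\it Estimate of the threshold matrix.}
Put $h=H_0\Psi$ and $w(z)=R_0(z)h-\Psi$. From $F=H'\Psi=h+W'\Psi$ we get $R'F=\Psi+(1+R_0W')^{-1}w$. This gives both $M=-F^*(1+R_0W')^{-1}w$ and
$$(1+W'R_0)^{-1}F=F-W'R'F=h-T'w.$$
Inserting the adjoint of the last relation, taken at $\bar z$, we obtain the exact formula
$$M(z)=M_0(z)+w(\bar z)^*T'(z)w(z),\qquad M_0(z)_{ij}=-z\int\frac{\overline{\hat h_i}\,\hat h_j\,dp}{p^2(p^2-z)}. \eqno(11)$$
Here $M_0=-h^*w$, and $M_0(-k^2)=k^2Q(k)$ with the Gram matrix
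$$Q(k)_{ij}=\int\overline{\hat\psi_i(p)}\,\hat\psi_j(p)\,\frac{p^2\,dp}{p^2+k^2}. \eqno(12)$$

Let $q_k$ be the quadratic form on $Z$ with matrix $k^2Q(k)$. Consider a single $\psi\in Z$ with $q_k(\psi)\le C$. Since $Q(k)\ge Q(1)>0$, we have $\|\psi\|\le C/k$ in any norm on $Z$. The rescaled function $\phi(p)=\widehat{H_0\psi}(kp)$ satisfies $\int|\phi|^2d\mu=q_k(\psi)$, where $d\mu=dp/[p^2(p^2+1)]$. The corresponding $w$ is
$$w(k^2\zeta;x)=\frac\zeta{2\pi}\int\frac{e^{ikp\cdot x}\phi(p)\,dp}{p^2(p^2-\zeta)},\qquad -\Delta w=k^2\zeta\,(w+\psi). \eqno(13)$$

Take $\zeta=-1$. Since $|e^{ikp\cdot x}-1|\le2(k|p||x|)^\theta$ and $|p|^\theta\in L^2(\mu)$, the Schwarz inequality gives $|w(x)-w(0)|\le C(k|x|)^\theta$. To bound $w(0)$, we apply the Schwarz inequality on $|p|>k^{1/\theta}$ and use $|\phi|\le Ck^{-1}|p|^\theta$ on the remaining disc. The elliptic estimate $\|v\|_Y\le C\|\jx^{-s}v\|+C\|\jx^{-s}\Delta v\|$, with $v=w-w(0)$, then completes the proof of
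$$|w(0)|^2\le CL,\qquad \|w-w(0)\|_Y\le Ck^\theta. \eqno(14)$$
By (9), the last term of (11) contributes $(1-\sigma)2\pi|w(0)|^2/L+O(1/L)$ to the quadratic form of $M(-k^2)$. We include this term in the Gram matrix by setting
$$\tilde Q(k)_{ij}=Q(k)_{ij}+(1-\sigma)\frac{\overline{d_i}\,d_j}{2\pi L},\qquad d_j=k\int\frac{\hat\psi_j(p)\,dp}{p^2+k^2}. \eqno(15)$$
We have proved, for small $k$, the matrix inequalities
$$\Big(1-\frac CL\Big)k^2\tilde Q\le M(-k^2)\le\Big(1+\frac CL\Big)k^2\tilde Q,\qquad Q\le\tilde Q\le CQ. \eqno(16)$$
They require no information on the tails of the threshold states.

\sect{3. The Levinson Theorem}

By (16), $M(-k^2)$ is positive for small $k$. Decreasing $k_0$, we have $\xi=0$ on $(-k_0^2,0)$, and so $N_-'=N_-$. Equations (6), (7) and (10) become
$$\eta(k)=\pi N_-+\pi\beta(k)-(1-\sigma)\frac\pi{2L}+O(L^{-2}), \eqno(17)$$
$$\log\det M(-k^2)=-\int_0^\infty\frac{2\kappa\,\beta(\kappa)\,d\kappa}{\kappa^2+k^2}+{\rm const}+o(1). \eqno(18)$$
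The positive eigenvalues, at which $\eta$ is undefined, are countable and do not affect integrals.

First, since $0\le\beta\le n$ and $\xi\in L^1$, the integral in (18) is $2\int_k^{k_0}\beta\,d\kappa/\kappa+O(1)$. By (16), the left side is $-2nL+\log\det Q(k)+O(1)$. This determines the integral of (17) against $d\kappa/\kappa$.

Second, for fixed $t>0$, (16) and (18) give
$$\begin{array}{c}
\displaystyle 2n\log t+\log\frac{\det\tilde Q(tk)}{\det\tilde Q(k)}=\int_0^\infty\beta(ku)\,\omega_t(u)\,du+o(1),\\[4mm]
\displaystyle \omega_t(u)=\frac{2u}{u^2+1}-\frac{2u}{u^2+t^2},\qquad \int_0^\infty\omega_t\,du=2\log t .
\end{array}$$
We now use a Tauberian argument of Karamata's type. The $\omega_t$ span a dense subspace of $L^1(0,\infty)$. Indeed, if a bounded function $f$ annihilates them all, then $\int f(\sqrt\lambda)[(\lambda+1)^{-1}-(\lambda-z)^{-1}]d\lambda$ vanishes for $z<0$ and hence for all $z$, so its jump across the cut gives $f=0$. The indicator functions of the intervals $[0,t]$ also span a dense subspace. As $\beta$ is bounded, either family tests the weak-$*$ convergence of $\beta(k\,\cdot)$ to a constant. Thus $k^{-1}\int_0^k\beta\to n-\gamma$ if and only if the ratio of determinants tends to $t^{-2\gamma}$ for every $t$.

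Third, let $n_0$ be the multiplicity of the eigenvalue zero, and let the basis begin with $n_0$ eigenfunctions. For these $Q_{jj}$ is bounded. For the others, $|\hat h_j(p)|\le C|p|^{s-1}$ near the origin gives $Q_{jj}\le Ck^{2s-4}$. Hadamard's inequality yields
$$-C\le\log\det Q\le(n-n_0)(4-2s)L+C.$$
If $n_0=n$, the Schwarz inequality shows that the $d_j$ are bounded, so $\tilde Q$ tends to the positive matrix $\Psi^*\Psi$.

These three steps prove the Levinson theorem in its general form.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (A). Then $N_-$ and $n$ are finite and, as $k\to0$,
$$\frac2\pi\int_k^{k_0}\eta(\kappa)\frac{d\kappa}\kappa=2(N_-+n)L-\log\det Q(k)-(1-\sigma)\log L+O(1). \eqno(19)$$
For any real $\gamma$,
$$\frac1k\int_0^k\eta(\kappa)\,d\kappa\to\pi(N_-+n-\gamma)\quad\Longleftrightarrow\quad\frac{\det\tilde Q(tk)}{\det\tilde Q(k)}\to t^{-2\gamma}\ \hbox{ for all }t>0. \eqno(20)$$
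Both sides hold with $\gamma=0$ if all threshold states are square integrable. In every case, each limit point $\nu$ of $(\pi L)^{-1}\int_k^{k_0}\eta\,d\kappa/\kappa$ satisfies
$$N_-+n_0+(s-1)(n-n_0)\le\nu\le N_-+n. \eqno(21)$$
For $n=0$ the determinants are taken to be one.}

\medskip
We turn to the limit of $\eta(k)$ itself. We say that the tails are {\it regular} if, for some $0\le n_1\le n$, the basis can be chosen as follows.

\medskip\noindent
(C) {\it For $j\le n_1$, $\hat h_j$ is in $\cH^2$ near $p=0$, and we put $\alpha_j=1$. For $j>n_1$ there is $\alpha_j\in(0,1)$ such that $k^{-\alpha_j}\hat h_j(kp)\to u_j(p)$ as $k\to0$, in $C^\theta$ on every disc, and these $u_j$ are linearly independent.}

\medskip\noindent
Here $\theta>0$ may be as small as we like. The limit $u_j$ is homogeneous of degree $\alpha_j$, which corresponds to a tail $r^{-\alpha_j}$ of $\psi_j$.

Assume (C). For each $k$ we replace $\psi_1,\dots,\psi_{n_1}$ by a $q_k$-orthonormal basis of their span, and the other $\psi_j$ by $k^{-\alpha_j}\psi_j$. This multiplies $\det M(z)$ by a positive number independent of $z$. Let $\phi_j$ be the rescaled functions of the new basis.

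For $j>n_1$ we have $|\phi_j(p)|\le C|p|^{\alpha_j}$ on $|p|\le1/k$, while the integral of $|\phi_j|^2d\mu$ over $|p|>1/k$ is $O(k^{2-2\alpha_j})$. Hence $\phi_j\to u_j$ in $L^2(\mu)$ as well as locally in $C^\theta$.

For $j\le n_1$ the new basis vectors have norm $O(1/k)$. On a disc $B_\rho$ of radius $\rho$, therefore,
$$\|\nabla^2\phi_j\|_{L^2(B_\rho)}\le C\sum_{i\le n_1}\|\nabla^2\hat h_i\|_{L^2(B_{k\rho})}\to0,$$
where the $h_i$ belong to the original basis. Since also $\int|\phi_j|^2d\mu=1$, the family $\phi_j$ is precompact in $\cH^2(B_\rho)$ as $k\to0$, and its limits are affine functions. By Fatou's lemma they belong to $L^2(\mu)$. But the only affine function in $L^2(\mu)$ is zero. So $\phi_j\to0$ locally in $C^\theta$ and weakly in $L^2(\mu)$.

Now let $|\zeta|=1$, the two edges $1\pm i0$ included. We split the integral (13) by a smooth cutoff which equals one on $B_2$ and is supported in $B_3$. The outer part is estimated by the Schwarz inequality as before. The inner part is bounded by the $C^\theta(B_3)$ norm of its numerator, by the Plemelj-Privalov estimate for Cauchy integrals and $\phi_j(0)=0$. The $C^\theta(B_3)$ norm of $p\mapsto e^{ikp\cdot x}-1$ is at most $C(k|x|)^\theta$. Thus $w(0)=O(1)$, and the second estimate in (14) holds uniformly in $\zeta$. By (9), the last term of (11) is $O(1/L)$. The first term is
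$$M_0(k^2\zeta)_{ij}=-\zeta\int\overline{\phi_i}\phi_j\,d\mu-\zeta(1+\zeta)\int\frac{\overline{\phi_i}\phi_j\,d\mu}{p^2-\zeta}.$$
The first integral tends to the block matrix ${\rm diag}(I,\Lambda)$, where $\Lambda_{ij}=\int\overline{u_i}u_j\,d\mu$ is positive definite. In the second integral the region $|p|>\rho$ contributes $O(\rho^{-2})$, and on the rest we pass to the limit by the $C^\theta$ convergence. The limiting integrals are found by scaling for $\zeta<0$, and then by analytic continuation. Uniformly in $\zeta$, we obtain
$$M(k^2\zeta)\to{\rm diag}\left(-\zeta I,\ \big((-\zeta)^{(\alpha_i+\alpha_j)/2}\Lambda_{ij}\big)\right). \eqno(22)$$
The determinant of the limit is $(-\zeta)^{\alpha_1+\dots+\alpha_n}\det\Lambda\ne0$, so $k^2$ is not an eigenvalue for small $k$. Since $M(-k^2)>0$, the number $-\pi\beta(k)$ is the change of $\arg\det M$ along the upper half circle. Hence $\beta(k)\to\sum\alpha_j$.

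Finally, (B) implies (C) with $n_1=n$. Interpolating (B) with its adjoint, we see that $W$ maps $\cH^{1,-t}$ into $\cH^{-1,2+b-t}$ for $b\le t\le2$. Let $\psi\in Z\cap\cH^{1,-t}$ with $b<t<1$. Then (8), applied to $h=-W\psi$ with $a=\max(s,2+b-t)$, gives $\psi\in\cH^{1,-t'}$ for every $t'>t-b$. After finitely many steps $\psi\in\cH^{1,-b}$. Then $h\in\cH^{-1,2}$, and $\hat h$ is locally in $\cH^2$. Together with (17), this proves

\medskip\noindent
{\bf Theorem 2.} {\it Assume (A) and (C). Then the positive eigenvalues do not accumulate at zero, the limit $\eta(0)=\lim_{k\to0}\eta(k)$ exists, and
$$\eta(0)=\pi\Big(N_-+\sum_{j=1}^n\alpha_j\Big). \eqno(23)$$
If (A) and (B) hold, then (C) holds automatically and}
$$\eta(0)=\pi(N_-+n). \eqno(24)$$

If $W$ commutes with rotations, both theorems apply to its part in angular momentum $m$, whose total phase shift is $\eta_m$. For a cutoff interaction, a threshold state in this channel is a multiple of $r^{-|m|}e^{im\varphi}$ at large $r$, and the multiple is zero when $m=0$. So (24) counts the bound states with $E\le0$, plus one for a half bound state with $|m|=1$. These are the two formulas of [5].

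\medskip\noindent{\it Sharpness.}
Take independent $h_1,\dots,h_n\in Y^*$ with $\hat h_j(0)=0$, and put
$$W=-hA^{-1}h^*,\qquad A_{ij}=\int\overline{\hat h_i}\,\hat h_j\,\frac{dp}{p^2}. \eqno(25)$$
Bessel's inequality gives $H\ge0$. Each $G_0h_j$ is a threshold state. These states span $Z$, because $H_0\psi$ lies in the span of the $h_j$ for every $\psi\in Z$.

Choose $\hat h_j=|p|^{\alpha_j}e^{im_j\varphi}e^{-p^2}$, where $\varphi$ is the angle of $p$, the integers $m_j$ are distinct, and $s-1<\alpha_j<1$. Since $\hat h_j\in\cH^a$ for all $a<1+\alpha_j$, conditions (A) and (C) hold, and $\eta(0)=\pi\sum\alpha_j$. Eigenfunctions of zero energy are added by taking $\hat h_j=(p_1+ip_2)^{m_j}e^{-p^2}$ with $m_j\ge2$. Thus both bounds in (21) are optimal. For $n=1$ we get, in any partial wave, a separable symmetric interaction with $\eta_m(0)=\alpha\pi$, such that $\jx^aW\jx^a$ is compact for all $a<1+\alpha$. As $\alpha$ may be arbitrarily close to one, {\it the exponent $2$ in (B) cannot be lowered.}

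The averaging in Theorem 1 cannot be omitted either, even when all threshold states are square integrable. In (25) take $n=1$, a real non-zero $\chi\in C_c^\infty(-1,1)$, and
$$\hat h(p)=\sum_{j\ge2}jk_j\,\chi\!\left(\frac{p^2-k_j^2}{\epsilon_jk_j^2}\right),\qquad k_j=2^{-j},\quad\epsilon_j=j^{-4}.$$
The $\cH^a$ norm of the $j$th term is at most $k_j^{2-a}$ times a power of $j$, so (A) holds for every $s<2$. Moreover $\|G_0h\|^2\le C\sum j^{-2}<\infty$. With $\lambda=p^2$,
$$D(z)=-\frac{\pi z}A\int_0^\infty\frac{|\hat h|^2\,d\lambda}{\lambda(\lambda-z)},$$
and ${\rm Im}\,D\le0$ in the upper half-plane. At $z_j^\pm=k_j^2(1\pm2\epsilon_j)$, the $j$th term contributes to the integral an amount of sign $\mp$ and of size at least a constant times $j^2$. The other terms contribute $O(1)$, since $\lambda/|\lambda-z_j^\pm|$ is bounded on their supports. For large $j$, therefore, $\eta=0$ at the energy $z_j^+$ and $\eta=\pi$ at $z_j^-$. So $\eta(k)$ has no limit, although its average tends to $\pi$ by (20). Also, $D$ is real and changes sign on $[z_{j+1}^+,z_j^-]$, so positive-energy bound states accumulate at zero.

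\sect{4. Positive-energy bound states}

At a positive-energy bound state one may either continue the phase shift continuously, as Martin did [2], or let it jump, as in the convention of Kermode discussed in [5]. We show that under (A) and (B) our $\eta$ follows the second convention, and we then derive the formula for the first.

Let $E_*>0$ be an eigenvalue. Its multiplicity $\ell$ is finite by the Fredholm alternative. Let $\Phi$ be a row of $\ell$ orthonormal eigenfunctions. By (B), $W\Phi\in\cH^{-1,2}$, and so $\Phi\in\cH^{1,1}$ by (ii). We now use (5) with a new $F$, chosen so that $F^*\Phi=I$. If $(H'-E_*)v=0$ with $v\in\cH^1$, pairing with $\Phi$ gives $F^*v=0$, and then $v=0$. Thus $E_*$ is not an eigenvalue of $H'$, and $\eta'$ is continuous there. From $(H'-z)\Phi=F+(E_*-z)\Phi$ we obtain
$$M(z)=(E_*-z)\,[R'(\bar z)F]^*\Phi .$$
By (i), $R'(z)F=R_0(z)(1+W'R_0(z))^{-1}F$ is continuous in $\cH^{1,-1}$, and it equals $\Phi$ at $E_*\pm i0$. Therefore $M(z)=(E_*-z)(I+o(1))$. It follows that $E_*$ is isolated among the eigenvalues and, by (6), that $\eta$ jumps there by exactly $\ell\pi$. Hence
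$$\delta(k)=\eta(k)-\pi\,\#\{\hbox{eigenvalues in }(0,k^2)\},$$
with multiplicities counted, is a continuous branch of $(2i)^{-1}\log\det S(k)$.

For the high-energy limit, suppose in addition that $W=V+U$, where $V$ is local, $\jx^{2s}V$ is bounded, and $\jx^sU\jx^s$ is compact on $L^2$. By (iii), no $H_0+\lambda W$ with $0\le\lambda\le1$ has large eigenvalues. The number $N_+$ of positive-energy bound states is then finite. The operator $\Gamma(k)\jx^{-s}$ on $L^2$ has norm $O(k^{-1/2})$ and a Hilbert-Schmidt norm independent of $k$. So $S-1$ has norm $O(1/k)$ and bounded trace norm, uniformly in $\lambda$. Continuity in $\lambda$ gives
$$\eta(k)=(2i)^{-1}{\rm Tr}\,(S-1)+O(1/k)=-\pi\,{\rm Tr}\,\Gamma W\Gamma^*+O(1/k).$$
Here ${\rm Tr}\,\Gamma V\Gamma^*=\int V\,dx/4\pi$, while ${\rm Tr}\,\Gamma U\Gamma^*\to0$ by finite-rank approximation of $\jx^sU\jx^s$. Combining this with (24), we obtain
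$$\delta(0)-\delta(\infty)=\pi(N_-+n+N_+)+\frac14\int V\,dx. \eqno(26)$$
For $U=0$, where there are no positive eigenvalues, this is the formula of [6,8].

\sect{5. Redundant states}

In Saito's model of scattering between composite particles [16], the physical states must be orthogonal to certain Pauli-forbidden states. One such state in a single partial wave was discussed in [5]. Let $W$ satisfy (A) and (B), and let $P$ be the orthogonal projection on any $N_r$ independent functions in $\cH^{1,2}$. No symmetry is assumed, and these functions need not be eigenfunctions of $H$. For $E\ne0$, Saito's equation $(1-P)H\psi=E\psi$ is equivalent to $H_S\psi=E\psi$, where
$$H_S=(1-P)H(1-P)=H_0+W_S,\qquad W_S=W-PH-HP+PHP. \eqno(27)$$
By (B), $H$ maps $\cH^{1,2}$ into $\cH^{-1,2}$. Thus $W_S-W$ has finite rank, with all its form factors in $\cH^{-1,2}$, and $W_S$ satisfies (A) and (B).

The threshold states of $H_S$ form the direct sum of the range of $P$ and the space of decaying solutions of $(1-P)H\psi=0$, $P\psi=0$. Let $n_{ph}$ be the dimension of the latter space, and let $N_-$ now count the negative eigenvalues of $H_S$. Theorem 2 gives
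$$\eta(0)=\pi(N_-+n_{ph}+N_r). \eqno(28)$$
Each redundant state therefore adds $\pi$ to the phase shift at zero momentum. This is the two-dimensional, non-central form of the rule proposed by Swan [17].

\begin{thebibliography}{99}
\bibitem{1} N. Levinson, K. Danske Vidensk. Selsk. Mat.-Fys. Medd. {\bf 25}, No. 9 (1949).
\bibitem{2} A. Martin, Nuovo Cimento {\bf 7}, 607 (1958).
\bibitem{3} T. Dreyfus, J. Phys. A {\bf 9}, L187 (1976).
\bibitem{4} R. G. Newton, J. Math. Phys. {\bf 18}, 1582 (1977).
\bibitem{5} S.-H. Dong, X.-W. Hou and Z.-Q. Ma, {\it Levinson's theorem for non-local interactions in two dimensions}, arXiv:quant-ph/9806005.
\bibitem{6} D. Boll\'e, F. Gesztesy and C. Danneels, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 48}, 175 (1988).
\bibitem{7} A. Jensen and G. Nenciu, Rev. Math. Phys. {\bf 13}, 717 (2001).
\bibitem{8} A. Alexander, D. T. Nguyen, A. Rennie and S. Richard, J. Spectr. Theory (2024), doi:10.4171/JST/499, arXiv:2311.09650.
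\bibitem{9} T. J. Christiansen and K. Datchev, {\it Low energy resolvent expansions in dimension two}, arXiv:2312.13446.
\bibitem{10} X. Jia, F. Nicoleau and X. P. Wang, {\it A new Levinson's theorem for potentials with critical decay}, arXiv:1007.1608.
\bibitem{11} Y. Wang, X. Na, M. J. Gullans, S. F. Yelin and A. V. Gorshkov, {\it Landscape of scattering universality with general dispersion relations}, arXiv:2509.01782.
\bibitem{12} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2}, 151 (1975).
\bibitem{13} D. R. Yafaev, {\it Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., 2010.
\bibitem{14} M. G. Krein, Mat. Sbornik {\bf 33}, 597 (1953).
\bibitem{15} D. R. Yafaev, {\it Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992, Chap. 8.
\bibitem{16} S. Saito, Prog. Theor. Phys. {\bf 41}, 705 (1969).
\bibitem{17} P. Swan, Proc. R. Soc. London A {\bf 228}, 10 (1955).
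\end{thebibliography}

\end{document}
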